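\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\ \rule{3mm}{3mm}}

\begin{document}

\begin{center}
{\LARGE\textbf{On Compact $C^1$ Submanifolds}}

\vspace*{3mm}

{\LARGE\textbf{with Degenerate Gauss Maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

{\footnotesize{\it Abstract}.
By a theorem of Pogorelov, a $C^1$ surface whose Gauss image has zero
area is developable. We prove the three-dimensional analogue for compact
submanifolds of spheres and real projective spaces, in any codimension.
Let $X$ be a compact $C^1$ submanifold of dimension $n\ge3$ whose Gauss
image has zero three-dimensional Hausdorff measure. Then every point of
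$X$ lies on a plane generator along which the tangent space is constant,
and outside the part of rank at most one the generators are whole great
spheres of dimension $n-2$. If $X$ is connected and $n\ge4$, then $X$ is
totally geodesic. Neither weak second derivatives nor a modulus of
continuity of the Gauss map is assumed. For noncompact submanifolds
we prove a weaker result, assuming that the Gauss image has finite area.

\vspace*{2mm}

{\it Keywords}: degenerate Gauss map, $C^1$ submanifold, developable
submanifold, Pogorelov's theorem.

{\it Subject Classification}: 53A20, 53C40, 26B35
}

\setcounter{section}{-1}

\section{Introduction}

A smooth $n$-dimensional submanifold $X$ of a sphere or a projective
space has a {\em degenerate Gauss map} if this map has rank $r<n$. Where
the rank is constant, the fibers are open parts of $(n-r)$-planes, the
{\em generators} of $X$. This goes back to Chern and Lashof [CL 57] and
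Hartman and Nirenberg [HN 59]; see [AG 04] for the projective theory.
The proofs differentiate the Gauss map. If $X$ is only of class $C^1$,
the Gauss map has no rank, but one can still ask whether a small Gauss
image forces $X$ to be ruled.

For surfaces this was answered by Pogorelov ([P 73], Ch.~IX): a $C^1$
surface in $\R^3$ whose Gauss image has zero area is developable.
Korobkov [K 07] showed that it is enough for the image to have empty
interior. In [K 09] he treated maps of any number of variables with
one-dimensional gradient range, whose generators are hyperplanes. In
both situations the generators separate $X$.

Generators of codimension two do not separate, and the results known to
us for them assume more than continuity of the Gauss map. Jerrard
[J 10] works with Monge--Amp\`ere functions, and Jerrard and Pakzad
[JP 17] with functions having weak second derivatives. Even for
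surfaces, Pogorelov's theorem remains a basic tool at low regularity
(see De Lellis and Pakzad [DP 20]). As far as we know, it has been open
whether it holds for three-dimensional submanifolds, compact or not.

Compact smooth submanifolds with degenerate Gauss maps are very special.
By a theorem of Ferus [F 70], a compact submanifold of a sphere of rank
at most two is totally geodesic unless $n\le3$. Ishikawa and Morimoto
[IM 01] studied compact smooth hypersurfaces of this kind in real
projective space, and Ishikawa, Kimura, and Miyaoka [IKM 02] gave many
examples in higher codimension.

In this paper we extend Pogorelov's theorem to compact $C^1$
submanifolds whose Gauss image has zero three-dimensional measure. This
settles the three-dimensional problem in the compact case. We also obtain
the rank two case of Ferus's theorem in class $C^1$. We do not settle the
noncompact problem: there we prove only a density statement under a
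stronger hypothesis (Theorem 12). Generators of codimension three or more
are not treated.

Our method is to pass to the dual variety of $X$. A general linear system
of hyperplanes meets it in a set that may be a Cantor set. We show that
only finitely many points of this set affect the homology of the
hyperplane sections, and we recover a generator from each of them by
Rademacher's theorem. The sheaf that we use is the topological Radon
transform (see [Br 86] and [KS 90]). The ranks in Section 3 are adapted
from persistent homology [CSGO 16], and our selectors are modelled on
the minimax values of generating functions (see [V 92]).

\section{The main results}

Let $X\subset S^N$ be an embedded $C^1$ submanifold of dimension
$n\ge3$, and let $\widehat X\subset\R^{N+1}\setminus\{0\}$ be the cone
over $X$. Denote by $T_x$ the tangent space of $\widehat X$ at $x$. The
{\em Gauss map} is
$$\gamma:X\to G(n+1,N+1),\qquad \gamma(x)=T_x .$$
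An $l$-dimensional {\em generator} is a connected open subset of a great
$l$-sphere that lies in $X$ and on which $\gamma$ is constant. A point is
{\em flat} if $\gamma$ is constant near it.

Let $X_1$ be the largest open subset of $X$ all of whose points lie on
$(n-1)$-dimensional generators, and put $X_2=X\setminus X_1$. If $X$ is
of class $C^2$, then $X_2$ is the closure of the set where $\gamma$ has
rank at least two. We write $\HH^k$ for Hausdorff measure.

The first theorem describes $X_1$. It needs no hypothesis on $X$, and it
is close to the results of [K 09].

\begin{theorem}
Every nonflat point of $X_1$ lies on a unique $(n-1)$-dimensional
generator that is closed in $X_1$.
\end{theorem}

The main result is the following.

\begin{theorem}
Suppose that $X$ is compact and $\HH^3(\gamma(X))=0$. Then every point of
$X_2$ lies on a great $(n-2)$-sphere that is contained in $X$ and along
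which $\gamma$ is constant.
\end{theorem}

\begin{theorem}
Suppose that $X$ is compact and connected and $\HH^3(\gamma(X))=0$. If
$X$ is not a great sphere, then $n=3$ and $X_2\ne\emptyset$.
\end{theorem}

For submanifolds of $\R P^N$ one applies these theorems to the inverse
image in $S^N$.

\section{Examples}

\begin{example}{\rm
Let $W\subset S^4$ be the Veronese surface. Its unit normal vectors form
an embedded compact hypersurface $X$, the minimal isoparametric
hypersurface of Cartan [C 39]. The normal circles of $W$ are generators
of $X$, the Gauss image is two-dimensional, and $X_2=X$. Thus the case
$n=3$ of Theorem 3 occurs. The construction uses only that the second
fundamental form of $W$ is nondegenerate for each nonzero normal, so it
also applies to small perturbations of $W$.
}\end{example}

\begin{example}{\rm
Let $\varphi_0,\varphi_1$ be strictly convex superlinear functions on
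$\R^2$, and for $0<s<1$ put
$$u(y,s)=\max_q\,\bigl(q\cdot y-(1-s)\varphi_0(q)-s\varphi_1(q)\bigr).$$
The maximizer is unique, so $u$ is of class $C^1$. The tangent planes of
its graph are locally Lipschitz functions of $q$. Hence compact parts of
the graph have Gauss images of finite area, although $\nabla u$ need not
be H\"older continuous.
}\end{example}

\section{Essential values of continuous functions}

Homology is singular, $H_c^*$ is sheaf cohomology with compact supports,
and the coefficients are in $\Z_2$. If $A'\subset A$ are open subsets of
a $d$-manifold, then by duality
\begin{equation}\label{dual}
H_j(A,A')\cong H_c^{d-j}(A\setminus A').
\end{equation}
We use the Leray spectral sequence in the following form. If the fibers
of a map have $H_c^*=0$ outside a locally closed subset $D$ of the base,
then the total space has the same $H^*_c$ as its part over $D$. Half-open
intervals and closed half-spaces have $H_c^*=0$.

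A {\em polygon} is the interior of a finite union of closed rectangles
in $\R^2$ with rational vertices and sides parallel to the axes. Let $U$
be a polygon and $f$ a continuous function on $\overline U$. Put
$$H_f(a,b)=H_*\bigl(U\cap\{f<b\},\,U\cap\{f<a\}\bigr).$$
If $I=[a',b']$ lies in the interior of $J=[a,b]$, denote by $r_f(I,J)$
the rank of the natural map $H_f(a,b')\to H_f(a',b)$. Write
$[t\pm\eps]$ for $[t-\eps,t+\eps]$, and $I^\delta$ for the closed
$\delta$-neighborhood of $I$. We call $t$ an {\em essential value} of $f$
on $U$ if there is $\alpha>0$ such that
$$r_f([t\pm\eps],[t\pm\alpha])>0\quad\mbox{for all }\eps\in(0,\alpha).$$

\begin{lemma}
{\rm (a)} The rank $r_f(I,J)$ is finite.

{\rm (b)} If $|f-g|\le\delta$, $I^\delta\subset I'\subset{\rm int}\,J'$,
and $(J')^\delta\subset J$, then $r_f(I,J)\le r_g(I',J')$.

{\rm (c)} If $I_1,I_2\subset I$ have disjoint interiors, then
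$r_f(I_1,J)+r_f(I_2,J)\le r_f(I,J)$.

{\rm (d)} If $t$ is essential, then $H_f(a,b)\ne0$ for all $a<t<b$
close to $t$.

{\rm (e)} If $H_f(a,b)\neq0$, then for all small $\delta\ge0$ every $g$
with $|f-g|\le\delta$ has an essential value in $[a-\delta,b]$.
\end{lemma}

{\sf Proof.} In (b) the map for $f$ factors through the map for $g$. If
$g$ is a polynomial close to $f$, the map for $f$ factors through the
homology of a semialgebraic pair, which gives (a). In (d) the nonzero map
of the definition factors through $H_f(a,b)$.

Let $a'<c<b'$, and let $V$ be the image of $H_f(a,b')$ in $H_f(a',b)$.
The image of $V$ in $H_f(c,b)$ has dimension $r_f([c,b'],J)$. The kernel
of $V\to H_f(c,b)$ contains the image of $H_f(a,c)$, of dimension
$r_f([a',c],J)$. With (b), this gives (c). Moreover, the sequence
$H_f(a,c)\to H_f(a,b)\to H_f(c,b)$ is exact, so if $V\ne0$, one of these
two ranks is positive. By bisection, $r_f(I,J)>0$ implies that $I$
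contains an essential value.

Finally, let $H_f(a,b)\ne0$. Since chains are compact,
$r_f([a,b_0],[a_0,b])>0$ for some $a_0<a<b_0<b$. Now (e) follows from (b)
and the previous paragraph.\qed

\begin{lemma}
Let $f_0:\overline U\to\R$ and $x:\overline U\to\R^d$ be continuous, and
let $|x-x_0|\le\delta$. For a linear form $h$ put $f_h=f_0+h\circ x$.
There are countably many Lipschitz functions $c$ on $(\R^d)^*$, with
$|\nabla c-x_0|\le\delta$ almost everywhere, such that every essential
value of every $f_h$ equals $c(h)$ for one of them.
\end{lemma}

We call these functions the {\em selectors} of $U$.

\vspace*{2mm}

{\sf Proof.} We may assume that $x_0=0$. Let $t$ be essential for $f_h$.
The number $\min_\eps r_{f_h}([t\pm\eps],[t\pm\alpha])$ is a positive
integer for small $\alpha$, and it is monotone in $\alpha$. So there are
an integer $m\ge1$ and rationals $0<\eps_0<\alpha_1<\alpha_2$ with
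$$r_{f_h}([t\pm\eps_0],[t\pm\alpha_1])=m,\qquad
r_{f_h}([t\pm\eps],[t\pm\alpha_2])\ge m\quad\mbox{for all }\eps .$$
Let $(h,t)$ and $(h',t')$ have the same data $m,\eps_0,\alpha_1,\alpha_2$.
Suppose that $|t-t'|$ and $e=\delta|h-h'|$ are less than
$\frac14\min(\eps_0,\alpha_2-\alpha_1)$. We claim that $|t-t'|\le e$.

If not, then for small $\eps$ the intervals $[t\pm\eps]$ and
$[t'\pm(\eps+e)]$ are disjoint and lie in $[t\pm\eps_0]$. By Lemma 4(b),
$r_{f_h}(\,\cdot\,,[t\pm\alpha_1])\ge m$ on each of them. Lemma 4(c) gives
$2m\le m$, a contradiction.

Hence the pairs $(h,t)$ lie on countably many graphs of
$\delta$-Lipschitz functions. Each of these extends to $(\R^d)^*$ with
the same constant.\qed

\section{Functions of two variables}

Let $v$ be a $C^1$ function on an open set $G\subset\R^2$. Its
{\em contact sets} are
$$K(q,t)=\{y\in G:\ \nabla v(y)=q,\ v(y)-q\cdot y=t\}.$$
We use Pogorelov's theorem in the following form ([P 73], Ch.~IX; see
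also [K 07] and [DP 20]).

\vspace*{2mm}

(P) {\em Let $G$ be a disk, and let $\nabla v(G)$ have measure zero. If
$\nabla v$ is not constant in any neighborhood of $y$, then $\nabla v$ is
constant on a chord of $G$ through $y$.}

\begin{lemma}
For almost every $q$, all the sets $K(q,t)$ are totally disconnected.
\end{lemma}

{\sf Proof.} A nondegenerate continuum in $G$ has a subcontinuum that
lies in a rational rectangle contained in $G$ and joins two of its
opposite sides. So fix such a rectangle, say $[0,a]\times[0,b]$, and
consider the pairs $(q,t)$ for which $K(q,t)$ contains a continuum in it
joining points $(0,\alpha)$ and $(a,\beta)$. Continua belonging to
different pairs are disjoint. Hence for two pairs the differences
$\alpha-\alpha'$ and $\beta-\beta'$ have the same sign, and
$$d:=|\alpha-\alpha'|+|\beta-\beta'|=|(\alpha+\beta)-(\alpha'+\beta')|.$$
Let $\omega$ be the modulus of continuity of $\nabla v$ on the rectangle.
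Then $|q-q'|\le\omega(d)$. Put $e=(a,\beta-\alpha)$ and
$e'=(a,\beta'-\alpha')$. We have
$$q\cdot e=v(a,\beta)-v(0,\alpha),\qquad
q'\cdot e'=v(a,\beta')-v(0,\alpha').$$
Subtracting, and expanding $v$ at $(a,\beta)$ and $(0,\alpha)$, we find
$|(q'-q)\cdot e'|\le\omega(d)\,d$.

Divide the range of $\alpha+\beta$ into $k$ intervals of length
$d=2b/k$, and fix one pair $(q',t')$ for each interval that occurs. The
points $q$ belonging to that interval lie in a rectangle of area at most
$4\omega(d)^2d/a$. The total area is at most $8b\,\omega(d)^2/a$, which
tends to zero as $k\to\infty$.\qed

\vspace*{2mm}

Let $f$ be of class $C^1$ near $\overline U$. We call the polygon $U$ a
{\em block} for $f$ at the level $t$ if $f\ne t$ at its vertices and $t$
is a regular value of $f$ on each side. This property is stable under
small changes of $t$ and $C^1$-small changes of $f$.

\begin{lemma}
{\rm (a)} A compact open subset of the set of critical points of level
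$t$ has arbitrarily small neighborhoods that are blocks and contain no
other critical points of this level.

{\rm (b)} Let $U$ and $U_1,\dots,U_k$ be blocks at the level $t$, the
$U_i$ having disjoint closures in $U$. Suppose that the $U_i$ contain all
critical points of level $t$ in $U$. Then for $a<b$ close to $t$ the
inclusions identify $H_f(a,b)$ on $U$ with the direct sum of these groups
on the $U_i$. In particular, $t$ is essential on $U$ if and only if it is
essential on some $U_i$.
\end{lemma}

{\sf Proof.} (a) Take a small polygonal neighborhood whose boundary
contains no critical point of level $t$. Near this boundary, $\{f=t\}$ is
a $C^1$ curve. By Sard's theorem in one variable, almost every small
translate of the polygon is a block. By stability, so is some rational
translate.

(b) By Ehresmann's theorem, $f$ is a trivial fibration of
$U\setminus\bigcup U_i$ over an interval around $t$. So the part of this
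set where $a\le f<b$ is a product with $[a,b)$ and has $H_c^*=0$. Now
apply (\ref{dual}) and the exact sequence of a closed subset.\qed

\begin{lemma}
Suppose that $\nabla v(G)$ has positive measure. Then there are a polygon
$U$ with $\overline U\subset G$ and a vector $q$ such that every function
$C^1$-close to $v-q\cdot y$ has an essential value on $U$ at which $U$ is
a block.
\end{lemma}

{\sf Proof.} By Lemma 6, some nonempty contact set is totally
disconnected. We may assume that it is $K(0,0)$ and contains the origin.
By Lemma 7(a), there is a block $U\ni0$ for $v$ at the level $0$. Choose
a small disk $Q$ about $0$ and $\eta_0>0$ such that $U$ is a block for
$v-q\cdot y$ at all levels in $[-\eta_0,\eta_0]$, for all $q\in Q$.

The map $g(y)=v(y)y/|y|^2$, $g(0)=0$, is continuous. On $U\times Q$ put
$$\Phi(y,q)=v(y)-q\cdot y=(g(y)-q)\cdot y .$$
For small $\rho$ the disks
$D_\pm=\{(y,\,g(y)\mp y):|y|\le\rho\}$ lie in $U\times Q$, and
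$\Phi=\pm|y|^2$ on them. The homeomorphism $(y,q)\mapsto(y,q-g(y))$ turns
them into linear disks that meet transversally at their centers.

Let $0<\eta<\min(\rho^2,\eta_0)$. Then $D_-$ is a relative cycle of the
pair $(\{\Phi<\eta\},\{\Phi<-\eta\})$. The first set misses
$\partial D_+$ and the second misses $D_+$. As $D_-$ has intersection
number one with $D_+$, its class is not zero. By (\ref{dual}), the set
$\{-\eta\le\Phi<\eta\}$ has $H_c^*\neq0$. Hence so does one of its fibers
over $Q$, that is, $H_{v-q\cdot y}(-\eta,\eta)\ne0$ for some $q\in Q$.
It remains to apply Lemma 4(e).\qed

\section{Proof of Theorem 1}

After a central projection, a neighborhood of a point of $X$ is the graph
of a $C^1$ map $w$ from a ball $\Omega\subset\R^n$ to $\R^{N-n}$.
Generators correspond to pieces of planes on which $Dw$ is constant. By a
{\em plane section} we mean the restriction of a linear combination of
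the components of $w$ to the intersection of $\Omega$ with a $2$-plane.

\begin{lemma}
Suppose that the gradient of every plane section has image of measure
zero. Then every nonflat point lies in a unique hyperplane $P$ such that
$Dw$ is constant on $P\cap\Omega$. All points of $P\cap\Omega$ are
nonflat.
\end{lemma}

{\sf Proof.} Existence implies the other assertions. Indeed, a nonflat
point $x$ is a limit of nonflat points $x_j$ with $Dw(x_j)\ne Dw(x)$.
Their hyperplanes miss $P$ in $\Omega$, so they converge to $P$.

{\em Step 1: $w=u$ is a scalar function.} The nonflat set is the closure
of the set of points $x$ for which, for some direction $e$, the function
$g=\partial_eu$ is not constant on any neighborhood of $x$ in the line
$x+\R e$. By a passage to the limit it is enough to treat such a point.
Take coordinates $(v,z)\in\R^{n-1}\times\R$ with $x=0$ and $e$ vertical.
After a reflection, there are points $x_j=(0,z_j)$ of the same kind with
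$z_j\downarrow0$ and $g(x_j)\neq g(0)$.

In each vertical $2$-plane through $0$, (P) gives chords through $0$ and
$x_j$ on which the gradient of the section, and hence $g$, is constant.
They are disjoint and not vertical. So the chords through $x_j$ converge
to the chord through $0$, and the latter is unique. By uniqueness it
depends continuously on the plane. Thus the chords through $0$ lie on the
graph of a continuous odd function $a(v)$, homogeneous of degree one.
Similarly, those through $x_j$ lie on a graph $C_j:\ z=z_j+a_j(v)$, and
$a_j\to a$ pointwise.

Let $v\neq0$ be small and $x'=(v,a(v))$. The points of $C_j$ over $v$
tend to $x'$, and $g=g(x_j)$ at them. So (P) applies at $x'$ in the
vertical plane of any direction $v'$. On the resulting chord $g=g(0)$.
Hence this chord lies below every $C_j$ and is not vertical. In the
limit,
$$a(v+\tau v')\ge a(v)+\tau b$$
for some $b$ and all small $\tau$ of both signs. The same argument at
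$-v$, together with the oddness of $a$, gives an affine upper bound that
also is exact at $\tau=0$. The two bounds must coincide. By homogeneity,
$a$ is affine on every line that misses $0$, so it is linear.

Let $P$ be the graph of $a$. On $P\cap\Omega$ the function $u$ coincides
with its linear approximation at $0$, and $g$ is constant. So $\nabla u$
is constant there. We call $P\cap\Omega$ a {\em leaf} of $u$.

{\em Step 2: the general case.} We show that if $x$ is nonflat for two
components $u_1,u_2$ of $w$, then their leaves $P_1,P_2$ through $x$
coincide. This suffices: along a leaf of one component, the gradient of
every other component is then locally constant.

Suppose that $P_1\ne P_2$. Take a $2$-plane $\Pi\ni x$ in which
$\ell_i=P_i\cap\Pi$ are distinct lines, and short segments
$\sigma_1\subset\ell_2$, $\sigma_2\subset\ell_1$ centered at $x$. Every
value of $\nabla u_i$ on a convex set containing $x$ is taken at a nonflat
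point of that set, and the leaves of $u_i$ near $x$ are close to $P_i$.
Hence all values of $\nabla u_i$ near $x$ are taken on $\sigma_i$. It
follows that $u_i$ is not affine on any neighborhood of $x$ in
$\sigma_i$. Otherwise its derivative in the direction of $\sigma_i$ would
be constant near $x$, and $u_i$, being affine on $P_i$, would be flat at
$x$.

Let $\Gamma_i$ be the image of $\sigma_i$ under the gradient of
$u_i|_\Pi$. It is a nonconstant path. The leaves of $u_1$ through
$\sigma_1$ meet those of $u_2$ through $\sigma_2$ in $\Pi\cap\Omega$. So
the gradient image of $(u_1+u_2)|_\Pi$ contains $\Gamma_1+\Gamma_2$.

If $\Gamma_1$ and $\Gamma_2$ lay on lines of the same direction $\nu$,
then near $x$ each $u_i|_\Pi$ would be an affine function plus a
nonaffine function of $\nu\cdot y$. Both $\ell_i$ would be orthogonal to
$\nu$, which is impossible. So the $\Gamma_i$ contain subpaths with
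linearly independent displacements $e_i$. Their sum defines a map of
degree one from a torus to $\R^2/(\Z e_1+\Z e_2)$. Hence
$\Gamma_1+\Gamma_2$ has positive measure (cf.\ [BJJ 19]), a
contradiction.\qed

\vspace*{2mm}

{\sf Proof of Theorem 1.} Over $X_1$, every nonempty contact set of a
plane section contains a segment. By Lemma 6, the hypothesis of Lemma 9
holds in every chart in $X_1$. Let $P$ be the great sphere that Lemma 9
assigns to a nonflat point $x$. By the same lemma, the set of nonflat
points of $X_1$ to which it assigns $P$ is open in $P$ and closed in
$X_1$. Its component containing $x$ is the required generator, and
uniqueness follows from that in Lemma 9.\qed

\section{Linear systems of hyperplane sections}

In this section and the next, $X$ is compact and $\HH^3(\gamma(X))=0$.
Put
$$\mathcal C=\{(T,\xi)\in\gamma(X)\times(\R^{N+1})^*:\ \xi|_T=0\}.$$
This is the restriction to $\gamma(X)$ of a smooth vector bundle of rank
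$N-n$, so
\begin{equation}\label{null}
\HH^{N-n+3}(\mathcal C)=0 .
\end{equation}
Call a linear map $\pi:\R^{N+1}\to\R^{n-1}$ {\em admissible} if it is
surjective on every $T_x$. By (\ref{null}), the unit forms $\xi$ occurring
in $\mathcal C$ make up a set of zero $\HH^{N-n+2}$-measure in $S^N$.
Almost every great $(n-2)$-sphere misses such a set. Hence admissible
maps are dense.

Fix an admissible $\pi$. Then $B=X\cap\ker\pi$ is a compact $C^1$ curve,
possibly empty, and for $\theta\neq0$ the set
$$F_\theta=\widehat X\cap\pi^{-1}(\theta)$$
is a $C^1$ surface. We cover it by countably many charts in which it is a
graph over a plane, and we take polygons and blocks in these charts. For
a linear form $h$ and $p\in\R^{n-1}$ put
$$\xi_p=h-\langle p,\pi\rangle,\qquad
Z_h=\{p:\ \xi_p\mbox{ vanishes on some }T_x\}.$$
The set $Z_h$ is compact. A point $x\in F_\theta$ is critical for
$h|F_\theta$ if and only if some $\xi_p$ vanishes on $T_x$, and then
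$h(x)=\langle p,\theta\rangle$. Denote by $K_\theta(t)$ the set of
critical points of level $t$.

Almost every $h$ has the following three properties.

\vspace*{2mm}

(G1) The set $\{(T,p):(T,\xi_p)\in\mathcal C\}$, and hence $Z_h$, has
zero $\HH^1$-measure.

(G2) Zero is a regular value of $h|B$.

(G3) For all $\theta\in\mathbf Q^{n-1}\setminus\{0\}$ and all $t$, the
set $K_\theta(t)$ is totally disconnected.

\vspace*{2mm}

For (G1), project $\mathcal C$ to the quotient of $(\R^{N+1})^*$ by the
components of $\pi$, which has dimension $N-n+2$, and apply (\ref{null})
and Eilenberg's inequality ([Fe 69], 2.10.25). Property (G2) follows from
Sard's theorem for $C^1$ functions on a curve. Property (G3) follows from
Lemma 6 and Fubini's theorem in each chart.

By (G2), the sets $K_\theta(t)$ are compact. Indeed, otherwise some
$\xi_p$ would vanish on $T_x$ at a point $x\in B$, and $x$ would be a
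critical zero of $h|B$.

The next lemma is the key step, and it depends on the compactness of $X$.

\begin{lemma}
Let $h$ satisfy {\rm (G1)} and {\rm (G2)}. There is a finite set
$\Sigma_h\subset Z_h$ with the following property. If $\theta\neq0$, and
$a<b$ do not belong to $\langle Z_h,\theta\rangle$, then
$$H_c^*\bigl(F_\theta\cap\{a\le h<b\}\bigr)\neq0$$
if and only if $a<\langle p,\theta\rangle<b$ for some $p\in\Sigma_h$.
\end{lemma}

{\sf Proof.} Put
$$\mathcal I=\{(x,p)\in X\times\R^{n-1}:\ \xi_p(x)\ge0\},$$
and for a locally closed $S\subset\R^{n-1}$ write $H(S)$ for $H_c^*$ of
the part of $\mathcal I$ over $S$. The projection $\mathcal I\to\R^{n-1}$
is proper. Off $Z_h$, zero is a regular value of $\xi_p|X$, so there the
projection is a fiber bundle whose fibers are compact manifolds with
boundary. In particular, $H(D\setminus\{d\})=0$ for every compact
contractible polyhedron $D$ that misses $Z_h$ and every $d\in D$.

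Call a hyperplane {\em good} if it misses $Z_h$. By (G1), good
hyperplanes are dense in every parallel family. Call a compact convex
polytope $P$ with nonempty interior {\em good} if the hyperplanes of its
facets are good. For $d\in\partial P$ put
$$m(P)=\dim H(P\setminus\{d\}).$$
The group does not change if we remove a whole facet containing $d$. As
$\partial P$ is connected, $m(P)$ does not depend on $d$.

Let a good hyperplane cut $P$ into $P'$ and $P''$ along a polytope $D$,
and take $d\in D\cap\partial P$. Then
$$H(P\setminus\{d\})\cong H(P\setminus D)
=H(P'\setminus D)\oplus H(P''\setminus D).$$
Thus $m(P)=m(P')+m(P'')$. In particular, $m$ is monotone.

We claim that $m$ is bounded. The fiber of $\mathcal I$ over $x\notin B$
is a closed half-space. Over $x\in B$ it is $\R^{n-1}$ or empty, according
as $h(x)\ge0$ or not. Hence, up to a shift of degree,
$$H(\R^{n-1})\cong H^*(B\cap\{h\ge0\}),$$
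and this has finite dimension by (G2). If $P$ contains $Z_h$ in its
interior, then $\mathcal I$ is a bundle over the exterior of $P$, so
$H(\R^{n-1}\setminus P)$ has finite dimension. Therefore $H(P)$ has finite
dimension, and $m(P)<\infty$. The claim follows by monotonicity.

Let $\Sigma_h$ be the set of points $p$ such that $m(P)>0$ for all good
polytopes with $p$ in their interior. Since $m$ is additive, integer
valued, and bounded, $\Sigma_h$ is finite. Clearly $\Sigma_h\subset Z_h$.
A good polytope that misses $\Sigma_h$ can be cut into small good
polytopes on which $m$ vanishes. So
\begin{equation}\label{atoms}
m(P)>0\iff P\cap\Sigma_h\ne\emptyset .
\end{equation}

Now consider the slab
$S=\{a\le\langle p,\theta\rangle<b\}=[a,b)\times\R^{n-2}$. Let
$R\subset\R^{n-2}$ be so large a cube that $P=[a,b]\times R$ is good and
$Z_h$ misses $[a,b]\times(\R^{n-2}\setminus R)$. Over
$[a,b)\times(\R^{n-2}\setminus R)$ the space $\mathcal I$ is a product
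with $[a,b)$. Hence $H(S)\cong H([a,b)\times R)$, and
\begin{equation}\label{slab}
\dim H(S)=m(P).
\end{equation}

We compute $H(S)$ again by projecting to $X$. The fiber over $x$ is
$$\{p\in S:\ \langle p,\pi(x)\rangle\le h(x)\}.$$
It is empty or a product with a half-open interval, except when
$\pi(x)=\rho\,\theta$ with $\rho>0$ and $a\le h(x)/\rho<b$. In that case
it is $[a,h(x)/\rho]\times\R^{n-2}$. The map $x\mapsto x/\rho$ identifies
the exceptional points with $F_\theta\cap\{a\le h<b\}$. So $H(S)$ is,
up to a shift of degree, $H_c^*$ of this set. Together with (\ref{atoms})
and (\ref{slab}), this proves the lemma.\qed

\begin{lemma}
Let $h$ satisfy {\rm (G1)--(G3)}, and let $\theta\ne0$ be rational.

{\rm (a)} If $t$ is an essential value of $h$ on a block of level $t$ in
$F_\theta$, then $t\in\langle\Sigma_h,\theta\rangle$.

{\rm (b)} If $t\in\langle\Sigma_h,\theta\rangle$, then $t$ is essential
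on blocks of arbitrarily small diameter that meet $K_\theta(t)$.
\end{lemma}

{\sf Proof.} By (G3) and Lemma 7(a), $K_\theta(t)$ can be covered by
arbitrarily small blocks $U_1,\dots,U_k$ that meet it and have disjoint
closures. Any given block of level $t$ can also be completed to a
covering by blocks with disjoint closures. For $a<b$ close to $t$ we have
\begin{equation}\label{exc}
H_c^*\bigl(F_\theta\cap\{a\le h<b\}\bigr)\cong
\bigoplus_iH_c^*\bigl(U_i\cap\{a\le h<b\}\bigr).
\end{equation}
To see this, identify $F_\theta$ with the interior of the compact surface
$$\overline F=\{x\in X:\ \pi(x)=\rho(x)\theta,\ \rho(x)\ge0\},$$
whose boundary is $B$. For $\tau$ near $t$, the curves $\{h=\tau\rho\}$ in
$\overline F\setminus\bigcup U_i$ are regular and transversal to the
$\partial U_i$ and, by (G2), to $B$. By Ehresmann's theorem they form a
trivial family, also after their points on $B$ are removed. So the part of
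$\{a\le h<b\}$ outside the blocks is a product with $[a,b)$, and
(\ref{exc}) follows.

We can choose $a<t<b$ arbitrarily close to $t$ and outside
$\langle Z_h,\theta\rangle$. Since $\Sigma_h$ is finite, (a) follows from
Lemma 4(d), (\ref{dual}), (\ref{exc}), and Lemma 10.

In case (b), Lemma 10 and (\ref{exc}) show that $H_h(a,b)\neq0$ on some
$U_i$. By Lemma 4(e), $h$ has an essential value $t'\in[a,b]$ on $U_i$,
and $U_i$ is a block at the level $t'$. By (a),
$t'\in\langle\Sigma_h,\theta\rangle$. If $a$ and $b$ are close enough to
$t$, then $t'=t$.\qed

\section{Proof of Theorems 2 and 3}

{\sf Proof of Theorem 2.} The great $(n-2)$-spheres in $X$ along which
$\gamma$ is constant form a compact family. So it is enough to find one
that passes arbitrarily near a given point $x_0\in X_2$.

Represent a small neighborhood of $x_0$ as a graph, as in Section 5. By
Lemma 9, some plane section has a gradient image of positive measure.
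Let $e_1,\dots,e_{n-1}$ be the standard basis of $\R^{n-1}$. The part of
the graph over the $2$-plane of this section is an open piece of
$\widehat X\cap\pi_0^{-1}(e_1)$. Here the first component of $\pi_0$
defines the affine chart and the others define the $2$-plane. The section
is the restriction of a linear form.

Apply Lemma 8 to this section, and replace $\pi_0$ by a nearby admissible
$\pi$. By the implicit function theorem, the piece of surface changes
little in the $C^1$ sense. We obtain a polygon $U_0\subset F_{e_1}$ near
$x_0$ and a nonempty open set $\mathcal O$ of linear forms, each of which
has an essential value on $U_0$ at which $U_0$ is a block. We include the
chart of $U_0$ among the charts of $F_{e_1}$.

Apply Lemma 5 to all polygons $U$ in all $F_\theta$ with rational
$\theta$. We take for $x$ the inclusion in $\R^{N+1}$, for the center a
point of $U$, and for $\delta$ the diameter of $U$. This gives countably
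many selectors. The gradient of a Lipschitz function vanishes almost
everywhere on its zero set. So almost every $h$ has the following
property.

\vspace*{2mm}

(G4) All selectors are differentiable at $h$ and satisfy there the
estimate of Lemma 5. Every rational linear relation between their values
at $h$ holds also between their gradients.

\vspace*{2mm}

Choose $h\in\mathcal O$ satisfying (G1)--(G4). By Lemma 11(a), its
essential value on $U_0$ equals $\langle p,e_1\rangle$ for some
$p\in\Sigma_h$. We fix this $p$.

Let $\theta\neq0$ be rational. By Lemma 11(b), there are selectors $c$ of
arbitrarily small blocks in $F_\theta$ with
$c(h)=\langle p,\theta\rangle$. By (G4), all selectors with this value at
$h$ have the same gradient there. Call it $x(\theta)$. The blocks meet the
compact set $K_\theta(\langle p,\theta\rangle)$, so the estimate of
Lemma 5 gives
$$x(\theta)\in K_\theta(\langle p,\theta\rangle).$$
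By the same estimate, the distance from $x(e_1)$ to $U_0$ is at most the
diameter of $U_0$. Finally,
$\langle p,\theta\rangle=\sum\theta_i\langle p,e_i\rangle$, and (G4)
gives
$$x(\theta)=\sum\theta_i\,x(e_i).$$

Let $E$ be the span of the vectors $x(e_i)$. Since $\pi(x(\theta))=\theta$,
the map $\pi|_E$ is an isomorphism, and $\dim E=n-1$. The points
$x(\theta)$ are dense in $E$, so $E\setminus\{0\}\subset\widehat X$ and
$\xi_p|_E=0$. As $x(\theta)$ is a critical point, some $\xi_{p'}$ vanishes
on $T_{x(\theta)}$. This space contains $E$, hence $p'=p$. By continuity,
$\xi_p$ vanishes on $T_x$ for all $x\in E\setminus\{0\}$.

Thus $x\mapsto(T_x,p)$ maps the connected set $E\setminus\{0\}$
continuously into a set that has zero $\HH^1$-measure by (G1). So $T_x$ is
a constant space $T$, and $E\cap S^N$ is the required great sphere.\qed

\vspace*{2mm}

{\sf Proof of Theorem 3.} Suppose that $X$ is not a great sphere, so that
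$\gamma$ is not constant. Put $k=n-1$ if $X_2\neq\emptyset$, and $k=n$
otherwise. We claim that there are $k$-dimensional linear subspaces $E$,
with $E\setminus\{0\}\subset\widehat X$ and $T_x$ constant on
$E\setminus\{0\}$, that carry infinitely many different tangent spaces.

In the first case we use the preceding proof. A fixed $T$ is annihilated
by some $\xi_p$ only when $h$ lies in a subspace of dimension at most
$N-1$, while almost every $h\in\mathcal O$ can be used. In the second
case, every point of the nondegenerate continuum $\gamma(X)$ is the image
of a nonflat point. By Theorem 1, the generator through such a point is a
whole great $(n-1)$-sphere.

By compactness there are such subspaces $E_j\to E$ with tangent spaces
$T_j\ne T$. Then $E_j\cap E=\{0\}$. So $E_j$ is the graph of an injective
linear map $A_j:E\to E^\perp$, and $A_j\to0$. For a unit vector $x\in E$,
both $x$ and $x+A_jx$ lie on the $C^1$ submanifold $\widehat X$. Hence
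$${\rm dist}\,(A_jx,T)=o(|A_jx|)$$
uniformly in $x$. For large $j$ it follows that $A_j$, composed with the
orthogonal projection to $T\cap E^\perp$, is injective. Therefore
$k\le n+1-k$. Since $n\geq3$, this is possible only if $k=n-1$ and
$n=3$.\qed

\section{Additional results}

Without compactness Lemma 10 is not available. A weaker conclusion still
holds if the Gauss image has finite area, as in Example 2.

\begin{theorem}
Suppose that $\HH^2(\gamma(C))<\infty$ for every compact $C\subset X$.
Then the points of $X_2$ that lie on $(n-2)$-dimensional generators are
dense in $X_2$.
\end{theorem}

{\sf Proof.} Represent a small relatively compact neighborhood of a point
of $X_2$ as the graph of $w$. By Lemma 9 there are coordinates
$(y,s)\in\R^2\times\R^{n-2}$ and a linear combination $u$ of the
components of $w$ such that $u(\cdot,0)$ satisfies the hypothesis of
Lemma 8. So for an open set of vectors $q$, the function
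$u(\cdot,0)-q\cdot y$ has an essential value $t$ on a block of level $t$.
We choose $q$ in this set so that:

\vspace*{1mm}

(i) $Dw$ takes finitely many values on $\{\nabla_yu=q\}$;

(ii) for all rational $s$, the contact sets of $u(\cdot,s)$ with slope
$q$ are totally disconnected;

(iii) $\nabla_yu\neq q$ at the points with $s=0$ that correspond to
$X_1$;

(iv) the selectors of the families $u(\cdot,s)-q\cdot y$, for all
polygons and all rational $s$, satisfy (G4) at $q$.

\vspace*{1mm}

Each condition holds for almost every $q$: the first by Eilenberg's
inequality, and the next two by Lemma 6.

By (i) and Lemma 7, $t$ is essential on a smaller block $U$ such that
$\nabla_su$ has a single value $\sigma$ at the critical points of level
$t$ in $U$. Put
$$f_s=u(\cdot,s)-q\cdot y-\sigma\cdot s .$$
By (i) and compactness there is $\eta>0$ with the following property. For
small $s$, the polygon $U$ is a block for $f_s$ at all levels in
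$[t\pm\eta]$, and $\nabla_sf_s=0$ at the critical points with these
levels.

Fix a small $s$ and let $\delta>0$. A partition of unity gives a smooth
vector field $Y_\tau$, $0\le\tau\le1$, tangent to the sides of $U$ and
zero near its vertices, such that
$$|\partial_\tau f_{\tau s}+Y_\tau\cdot\nabla_yf_{\tau s}|<\delta
\quad\mbox{where }|f_{\tau s}-t|\le\eta .$$
Indeed, near a critical point we take $Y_\tau=0$, and near any other point
a suitable constant field. The flow gives a homeomorphism $\Psi$ of $U$
such that $f_s\circ\Psi$ and $f_0$, both truncated to $[t\pm\eta]$, differ
by at most $\delta$. As $\delta$ is arbitrary, Lemma 4(b) shows that $t$
is essential for $f_s$ on $U$.

For small rational $s$, (ii) and Lemma 7 now show that $t+\sigma\cdot s$
is an essential value of $u(\cdot,s)-q\cdot y$ on arbitrarily small blocks
around critical points of this level in $U$. As in the proof of Theorem 2,
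the corresponding selectors have a common gradient $-y(s)$ at $q$, and
$y(s)$ is such a critical point. Their values are affine in $s$, so by
(iv) the map $y(s)$ is affine. By continuity, $\nabla_yu=q$ on a piece of
the $(n-2)$-plane $y=y(s)$. By (i), $Dw$ is constant on this piece, and by
(iii) its point with $s=0$ belongs to $X_2$.\qed

\vspace*{2mm}

Our proof of Theorem 2 uses the codimension of the generators in Lemmas 6
and 9, and in (G2), where $B$ has to be a curve. This leaves the following
questions.

\vspace*{2mm}

\textbf{Problem.} {\em Does Theorem $12$ hold under the hypothesis
$\HH^3(\gamma(X))=0$? Is a compact $C^1$ submanifold with
$\HH^{r+1}(\gamma(X))=0$, $3\le r<n$, covered by $(n-r)$-dimensional
generators?}

\end{document}
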